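\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\frakm}{\mathfrak{m}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title[Divisorial Extractions from Singular Curves: Types $D$ \& $E$]{Divisorial Extractions from Singular Curves\\ in Terminal $3$-folds: Types $D$ \& $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

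\begin{document}

\begin{abstract}
Let $\Gamma$ be a singular curve in a terminal $3$-fold $X$, and suppose that the general anticanonical surface through $\Gamma$ is Du Val of type $D$ or $E$. We decide exactly when $\Gamma$ has a terminal divisorial extraction. For smooth $X$ this settles the $D_{2k+1}$ case left open by Ducat, in which the index turns out to be unbounded, and shows that his necessary condition for $E_6$ is sufficient. For singular $X$ there are four families, all with $X$ Gorenstein. The main tool, which also holds in type $A$, is that the answer depends on the curve only through its numerical type.
\end{abstract}

\maketitle
\setcounter{secnumdepth}{2}
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A terminal divisorial contraction onto a curve $\Gamma$ in a $3$-fold $X$ is determined by $\Gamma$, so to classify these contractions is to decide which curves occur. Cutkosky \cite{cut} did this when the source is Gorenstein, and Tziolas \cite{tz} and Chen, Chen and Chen \cite{ccc} treat smooth curves. Mori and Prokhorov \cite{mp} give a rough classification of the reducible fibres that the source can contain.

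Ducat \cite{d1} studied singular curves in a smooth $X$. He assumed that the general surface $S$ through $\Gamma$ is Du Val, as Reid's general elephant conjecture predicts. He showed that there is no terminal extraction when $S$ has type $D_{2k}$, $E_7$ or $E_8$, and that only two numerical types of curve are possible for $E_6$. The case $D_{2k+1}$ was deferred. The sequel \cite{d2} deals with extractions of relative codimension at most $3$, and to our knowledge the case has remained open.

Here we give a necessary and sufficient condition in all types $D$ and $E$, and we allow $X$ to be any terminal $3$-fold. Number the exceptional curves $\Theta_i$ of the minimal resolution $\widetilde S\to S$ as in \cite{d2}: the curves $\Theta_1,\dots,\Theta_{n-1}$ form a chain, and $\Theta_n$ meets $\Theta_{n-2}$ in type $D_n$ and $\Theta_3$ in type $E_n$. A curve $\Gamma\subset S$ has \emph{numerical type} $\sum m_iC_i$ if its birational transform satisfies $\widetilde\Gamma\cdot\Theta_i=m_i$. No transversality is assumed.

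\begin{thm}\label{main}
Let $P\in X$ be a terminal $3$-fold germ and $\Gamma\subset X$ a reduced curve which is singular at $P$. Suppose that the general $S\in|{-K_X}|$ containing $\Gamma$ is Du Val of type $D$ or $E$. Then a terminal extraction from $\Gamma$ exists if and only if, up to the symmetry of the Dynkin diagram, one of the following holds.
\begin{enumerate}
\item $X$ is smooth, $S$ has type $D_n$ with $n$ odd, and $\Gamma$ has type
\[ C_a+C_{n-a}+C_n\ \ \big(2\le a\le\tfrac{n-1}2\big),\qquad 2C_1+C_{n-2}+C_n\qquad\text{or}\qquad C_2+3C_n. \]
\item $X$ is smooth, $S$ has type $E_6$, and $\Gamma$ has type $C_3+C_4$ or $C_3+2C_5$.
\item $X$ is singular and Gorenstein, and $\Gamma\subset S\subset X$ is as in Table \ref{maintab}. The table refers to the normal form of \S\ref{nf},
\[ X=\big(f(x,y,z)+t\,g(y,z)+t^2\delta(y,z,t)=0\big),\qquad S=(t=0). \]
\end{enumerate}
All of these cases occur.
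\end{thm}

\begin{table}[ht]
\caption{Terminal extractions for singular $X$. Here $\alpha,\beta\in\CC[z]$, a subscript $0$ denotes the value at $P$, and $f$ is as in Table \ref{dvtab}.}\label{maintab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cllll}
 & $S$ & Type of $\Gamma$ & $g$ & Conditions\\ \hline
(a) & $D_{2k+1}$ & $C_{2j+1}+C_{2k+1}$, $1\le j<k$ & $\alpha y+\beta z^{k-j}$ & $\beta_0\ne0$, \ $g\notin\frakm^2$\\
(b) & $D_{2k+1}$ & $C_1+C_{2k+1}$ & $\beta z^k$ & $\beta_0^2+\delta_0\ne0$, \ $\delta\notin(z)+\frakm^2$\\
(c) & $D_{2k+1}$ & $3C_{2k+1}$ & $\alpha y+\beta z$ & $\alpha_0\beta_0\ne0$\\
(d) & $E_6$ & $C_4$ or $2C_5$ & $\alpha yz+\beta z^2$ & $\beta_0^2+\delta_0\ne0$
\end{tabular}
\end{table}

Ducat constructs his extractions by unprojection, and for $E_6$ he needs generators of degree at most $4$. In case (1) neither the degrees of the generators nor the index is bounded (Proposition \ref{index}), so we work with valuations instead. The following result, valid for every Du Val type, reduces the problem to one convenient curve of each numerical type.

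\begin{thm}\label{invintro}
Let $P\in X$ be a terminal $3$-fold germ and let $S\in|{-K_X}|$ have a Du Val singularity at $P$. Whether a reduced curve $\Gamma\subset S$ has a terminal extraction depends only on its numerical type.
\end{thm}

We do not classify the type $A$ case. As in \cite{d1}, the existence of a Du Val surface $S$ is a hypothesis. It is known to hold when the central fibre of the extraction is irreducible \cite{km92} or has no component of type (k2A) \cite{mp}.

\section{Preliminaries}

We work with complex analytic germs, shrinking them as needed. We use the relative minimal model program (MMP) of \cite{bchm} in the analytic form of \cite{fuj}. Throughout, $P\in X$ is terminal, $X^\circ=X\setminus P$, and $S\in|{-K_X}|$ has a Du Val singularity at $P$. The maximal ideal at $P$ is $\frakm$. For a function $\phi$, the symbol $\dv\phi$ always means the divisor of $\phi|_S$. If $X$ is Gorenstein then $t$ is an equation of $S$.

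\subsection{Du Val singularities}\label{dv}

A line bundle on $\widetilde S$ is determined by its degrees on the $\Theta_i$. The group $\Cl S$ is the cokernel of the Cartan matrix, and the multiplicity of a curve is its intersection number with the fundamental cycle \cite{lip}. If $\ord_i$ is the order along $\Theta_i$, then $\dv\phi$ has type $\sum m_iC_i$ with
\[ m_i=2\ord_i\phi-\sum_{j\text{ adjacent to }i}\ord_j\phi. \]
The types of all explicit curves below come from this formula and Table \ref{dvtab}.

\begin{table}[ht]
\caption{Equations and orders of vanishing}\label{dvtab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cll}
$S$ & $f$ & $\ord_i(x,y,z)$ for $i=1,\dots,n$\\ \hline
$D_{2k+1}$ & $x^2+xz^k-y^2z$ & $(i+1,i,2)$ for $i\le n-2$, then $(k,k,1)$, $(k+1,k,1)$\\
$D_{2k}$ & $x^2-yz(y+z^{k-1})$ & $(i+1,i,2)$ for $i\le n-2$, then $(k,k-1,1)$, $(k,k,1)$\\
$E_6$ & $x^2+xz^2-y^3$ & $(2,2,1),(4,3,2),(6,4,3),(5,3,2),(4,2,1),(3,2,2)$\\
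$E_7$ & $x^2-y^3+yz^3$ & $(3,2,2),(6,4,3),(9,6,4),(7,5,3),(5,4,2),(3,3,1),(5,3,2)$
\end{tabular}
\end{table}

Give $x,y,z$ the \emph{weights} equal to their orders along the trivalent curve, and put $w=\wt x$. Then $f$ is homogeneous of weight $2w$. The weight of an element of $\sO_S$ is its order along that curve, and it has a lift to $\CC\{x,y,z\}$ of the same weight. The line $\Lambda=(x=y=0)$ has type $C_n$ in $D_n$ and type $C_{n-1}$ in $E_6$ and $E_7$. In $D_n$ the line $L=(x=z=0)$ has type $C_1$, and $\dv z=2L$.

Call $\sum m_iC_i$ \emph{Cartier-free} if no nonzero $\sum m_i'C_i$ with $0\le m'_i\le m_i$ is trivial in $\Cl S$. The classes of the $C_i$ are as follows.
\begin{itemize}
\item In $D_n$ we have $[C_i]=i[C_1]$ for $i\le n-2$. The classes of $C_1,C_{n-1},C_n$ are the three nonzero elements of $(\ZZ/2)^2$ if $n$ is even, and are $2,3,1\in\ZZ/4$ if $n$ is odd.
\item In $E_6$ the classes of $C_1,\dots,C_6$ are $2,1,0,2,1,0\in\ZZ/3$.
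\item In $E_7$ the nonzero element of $\ZZ/2$ is the class of $C_4$, $C_6$ and $C_7$, and of no other $C_i$. In $E_8$ the group is trivial.
\end{itemize}
Up to symmetry, the Cartier-free types of multiplicity at least $2$ are therefore
\begin{equation}\label{list}
\begin{array}{ll}
D_{2k}: & C_{2j+1}\ (j\ge1),\quad C_{n-1}+C_n,\quad C_{2j+1}+C_n\ (j\ge0);\\
D_{2k+1}: & C_{2j+1}\ (j\ge1),\quad 2C_{n-1},\quad C_{2j+1}+C_n\ (j\ge0),\quad 3C_n;\\
E_6: & C_4,\quad 2C_5,\quad C_2+C_5,\quad 2C_2;\\
E_7: & C_4,\quad C_7,
\end{array}
\end{equation}
where $2j+1\le n-2$.

\subsection{Terminal $3$-fold singularities}

We identify a prime divisor over $X$ with its valuation $v$, and write $a(v,\cdot)$ for its discrepancy. By inversion of adjunction \cite[Theorem 5.50]{km98} the pair $(X,S)$ is plt. It is canonical because $K_X+S$ is Cartier. We call $v$ \emph{crepant} if its centre on $X$ is $P$ and $a(v,X,S)=0$, that is, $a(v,X)=v(S)$.

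Gorenstein terminal points are the isolated cDV points \cite{ypg}. The argument just given also shows that a divisor whose centre is a cDV point, isolated or not, has discrepancy at least $1$.

\begin{lem}\label{one}
If $X$ is singular and Gorenstein, there is a crepant $v$ with $v(t)=1$. If the linear part of $u\in\frakm$ divides the quadratic part of the equation of $X\subset\CC^4$, we can also arrange that $v(u)\ge2$.
\end{lem}

\begin{proof}
Some divisor centred at $P$ has discrepancy $1$ \cite{mar}. Any such divisor is crepant with $v(t)=1$, since $(X,S)$ is canonical. If the quadratic part has rank $1$ then $u^2\in\frakm^3$, so $v(u)\ge2$. Otherwise $X$ is $u_1u_2=\phi(u_3,u_4)$, where $u_1\equiv u\bmod\frakm^2$ and $\phi$ has order $m\ge3$. Take the blowup with weights $(m-1,1,1,1)$.
\end{proof}

\subsection{Divisorial extractions}\label{extr}

It is useful to let $\Gamma$ be any nonzero effective divisor on $S$, possibly nonreduced. Let $\sI\subset\sO_X$ be its ideal, and let $\sI^{[N]}$ consist of the functions which lie in $\sI^N$ on $X^\circ$. Along a component of multiplicity $m$, the blowup of $\sI$ is a weighted blowup with weights $(m,1)$, and its exceptional divisor has discrepancy $0$ for $(X,S)$. Extracting these divisors \cite[Corollary 1.4.3]{bchm} and passing to an ample model gives
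\[ \sigma\colon Y=\Proj_X\bigoplus_{N\ge0}\sI^{[N]}\to X. \]
This is the only normal model which equals the blowup of $\sI$ over $X^\circ$, has fibre $Z=\sigma^{-1}(P)$ of dimension $1$, and has $-E$ ample. Here $E$ is the closure of the divisor defined by $\sI$ over $X^\circ$. For reduced $\Gamma$, a terminal extraction exists precisely when $Y$ is terminal; see \cite[Proposition 1.2]{tz}.

Let $S_Y$ be the birational transform of $S$. Then $\sigma^*S=S_Y+E$ and $K_Y+S_Y=\sigma^*(K_X+S)$. Hence
\[ a(v,Y)=a(v,X,S)+v(S_Y),\qquad v(S)-v(S_Y)=v(E)=\min_N\frac{v(\sI^{[N]})}N. \]
In particular $Y$ is canonical.

\begin{defn}
A crepant $v$ \emph{obstructs} $\Gamma$ if $v(E)=v(S)$, or equivalently if its centre on $Y$ is not contained in $S_Y$. We call $\Gamma$ \emph{admissible} if nothing obstructs it.
\end{defn}

Thus a reduced curve has a terminal extraction if and only if it is admissible. If $\Gamma$ is admissible then so is every $\Gamma'$ with $0<\Gamma'\le\Gamma$, because $\sI_\Gamma^{[N]}\subset\sI_{\Gamma'}^{[N]}$.

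\section{Curves in Du Val Singularities}

\subsection{Numerical invariance}

The next result contains Theorem \ref{invintro}. The method, running an MMP for a divisor which is movable on the central fibre, is borrowed from proofs of the invariance of plurigenera \cite{dfh,hmx}.

\begin{thm}\label{inv}
For each crepant $v$, the number $v(E)$ depends only on the numerical type of the effective divisor $\Gamma\subset S$. Hence so does admissibility.
\end{thm}

\begin{proof}
\emph{Step 1.} There is a projective modification $W\to X$, an isomorphism over $X^\circ$, with these properties:
\begin{enumerate}
\item[(i)] its exceptional divisors are crepant, and $v$ is one of them;
\item[(ii)] $S_W=\widetilde S$, and $W$ is smooth along $S_W$;
\item[(iii)] each $\Theta_i$ lies on a single exceptional divisor $G_i$, which is transverse to $S_W$ at the generic point of $\Theta_i$;
\item[(iv)] a crepant divisor which is exceptional over $W$ has one of the $\Theta_i$ as its centre.
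\end{enumerate}
Take a log resolution $V$ of $(X,S)$ and $\frakm$, an isomorphism over $X^\circ$, on which $v$ appears. Then $K_V+S_V\equiv_X A$ with $A$ effective and exceptional. By adjunction, the exceptional divisor containing $\Theta_i\subset S_V$ is not a component of $A$. The $(K_V+S_V)$-MMP over $X$ contracts $A$ and is an isomorphism outside $A$. Its output $W$ satisfies (i) and (iii).

The surface $S_W$ is normal and its exceptional curves are exactly the $\Theta_i$, so $S_W=\widetilde S$. The different vanishes, so $S_W$ is Cartier outside finitely many points. At such a point, the cyclic cover which makes $S_W$ Cartier restricts to a normal connected cover of the smooth germ $S_W$, \'etale off the point. This cover is trivial, and (ii) follows. Finally, $(V,S_V)$ is canonical and the MMP strictly increases discrepancies wherever it is not an isomorphism. So a divisor as in (iv) has discrepancy $0$ for $(V,S_V)$, and its centre is a curve in $S_V$ along which $V$ and $W$ generically agree. This proves (iv).

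Blowing up a curve $\Theta_i$ preserves (i)--(iv).

\emph{Step 2.} Take two divisors of the same type. By comparing each with a third, we may assume that their transforms on $\widetilde S$ are disjoint. They span a free pencil $\widetilde\Gamma_s$. All but finitely many members contain no $\Theta_i$, and so define divisors $\Gamma_s$ of the given type, with models $E_s\subset Y_s$. It suffices to show that $v(E_s)$ is constant on a small disc $\Delta$ around any such parameter, which we call $0$.

Choose $N$ so that $\sO(-NE_0)$ is invertible and generated by sections. Let $W'$ be the blowup of $W$ along $\widetilde\Gamma_0$, with exceptional divisor $E'$, and put
\[ M=-E'-\sum_G d_G\,G,\qquad d_G=\ord_G(E_0), \]
where $G$ runs over the exceptional divisors of $W$. The sections of $NM$ are the elements of $\sI_0^{[N]}$, and their base locus lies over $P$ and has dimension at most $1$. If it contains $\Theta_i$, blow up $\Theta_i$ on $W$. This increases $\ord_{G_i}\sI_0^{[N]}$, which is bounded by $\ord_i(\phi|_S)$ for a fixed $\phi\in\sI_0^{[N]}$ with $\phi|_S\ne0$. So we may assume that the base locus contains no $\Theta_i$. Let $B\subset W'$ be its union with the singular locus of $W$. By (iv), \emph{no crepant divisor has its centre inside $B$}.

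\emph{Step 3.} The $\widetilde\Gamma_s$ sweep out a smooth surface in $\widetilde S\times\Delta$. Let $\sW$ be the blowup of $W\times\Delta$ along this surface, with exceptional divisor $\mathcal E$. Its central fibre is $W'$, and $\sM=-\mathcal E-\sum d_G\,(G\times\Delta)$ restricts to $M$.

Let $D$ be a Cartier divisor on $X\times\Delta$ which does not contain $S\times0$ and which vanishes to high order along $P\times\Delta$ and along the family of curves. For small $\epsilon>0$, the boundary $(1-\epsilon)S\times\Delta+\epsilon D+X\times0$ is plt, and its crepant pullback to $\sW$ is effective. So, after a small $\QQ$-factorialisation, we can run an $\sM$-MMP over $X\times\Delta$ which ends with $\sM$ semiample. Moreover, the central fibre of each model is normal. By adjunction for $S\times\Delta+X\times0$, every divisor over $P$ on such a fibre is crepant.

We claim that each model agrees with $\sW$ near $W'\setminus B$, and that the rest of its central fibre has dimension at most $1$. The second statement follows from the first and Step 2. The first holds for the $\QQ$-factorialisation. If both hold for one model, then the sections of $NM$ extend over its central fibre, so no $\sM$-negative curve meets $W'\setminus B$. The first statement therefore holds for the next model.

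\emph{Step 4.} Let $\mathcal Y$ be the ample model of $\sM$. By Step 3, the normalisation of its central fibre is the ample model of $M$, which is $Y_0$. So $\mathcal Y\to X\times\Delta$ has fibres of dimension at most $1$ near $(P,0)$. All the $G\times\Delta$ are therefore contracted, and on the last model $\sM$ is the pullback of the ample divisor $-\mathcal E_{\mathcal Y}$. By the characterisation in \S\ref{extr}, the normalisation of $\mathcal Y_s$ is $Y_s$. For small $s$ the MMP is an isomorphism at a general point of $G\times s$. Hence $\ord_G(E_s)=d_G$.
\end{proof}

\subsection{Cartier subcurves}

Part (1) below is a form of Cutkosky's condition \cite{cut}.

\begin{prop}\label{cartier}
Let $X$ be Gorenstein and $\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_1=\dv l>0$ and $\Gamma_2\ge0$.
\begin{enumerate}
\item If $\Gamma$ is admissible, then $X$ is smooth and $l\notin\frakm^2$. In particular, if $X$ is singular then every admissible type is Cartier-free.
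\item Suppose that $X=\CC^3$, $S=(f=0)$, $l\notin\frakm^2$, $\Gamma$ is reduced and $\Gamma_2\ne0$. Then $\Gamma$ is admissible if and only if $\Gamma_2\subset(t=0)$ is admissible in $X'=(f+tl=0)\subset\CC^4$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $\sI^{[N]}\subset(t,l)^N$. If $X$ is singular, the divisor of Lemma \ref{one} obstructs $\Gamma$. If $X$ is smooth and $l\in\frakm^2$, the blowup of $P$ does. For the last statement, use Theorem \ref{inv} to replace $\Gamma$ by a union of branches transverse to the $\Theta_i$.

(2) The blowup $\widehat X$ of $\Gamma_1$ has fibre $\PP^1$ over $P$. The transform of $S$ is isomorphic to $S$ and meets this fibre in one point. That is the only singular point of $\widehat X$, and its germ is the isolated cDV point $X'$. Let $Y'\to\widehat X$ be the model of \S\ref{extr} for $\Gamma_2$. The divisor $S_{Y'}\sim-K_{Y'}$ is ample over $\widehat X$ and does not contain the transform of $\PP^1$, so it is nef over $X$. By the basepoint-free theorem it defines a small crepant morphism $Y'\to Y$. Thus $Y$ is terminal if and only if $Y'$ is.
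\end{proof}

\subsection{Normal forms and general sections}\label{nf}

Let $X$ be Gorenstein, with $S$ as in Table \ref{dvtab}. By versality \cite{agv}, a coordinate change which fixes $t$ and is the identity on $t=0$ puts the equation of $X$ into the form
\begin{equation}\label{normal}
f(x,y,z)+t\,g(y,z)+t^2\delta(y,z,t)=0.
\end{equation}
Here $g$ is the reduction of the original coefficient of $t$ modulo the Jacobian ideal of $f$, written in the basis
\[ 1,z,\dots,z^{n-2},y\quad(D_n),\qquad 1,z,y,z^2,yz,yz^2\quad(E_6),\qquad 1,z,y,z^2,yz,z^3,z^4\quad(E_7). \]
For $D_{2k+1}$, and for $E_6$ with $k=2$, the map $x\mapsto-x-z^k$ preserves \eqref{normal} and induces the symmetry of the diagram.

The surface $S$ is \emph{general} for $\Gamma$ if it has the least Milnor number among the members of $|{-K_X}|$ containing $\Gamma$. Equivalently, for each $\xi\in\sI$ and small $\epsilon$, the surface $t=\epsilon\xi$ has the same type at $P$ as $S$.

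\begin{lem}\label{general}
The set of weights of the elements of $\sI\sO_S$ depends only on the type of $\Gamma$.
\begin{enumerate}
\item Suppose that $S$ is general, that $\xi\in\sI\sO_S$ has weight $d$, and that $d\ge w$ or $\delta=0$. Then $\wt g\ge2w-d$.
\item If every element of $\sI\sO_S$ has weight at least $\max(w,2w-\wt g)$, then $S$ is general.
\item If $S$ is general and $\Gamma$ is a reduced curve of multiplicity $2$, then $g\in\frakm^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Two divisors of the same type differ by the divisor of a meromorphic function of order $0$ along every $\Theta_i$. This gives the first statement.

(1) Suppose that $e=2w-d-\wt g>0$. Let $p\ne0$ be the product of the initial forms of $g$ and of a lift of $\xi$ of weight $d$. In $f+\epsilon\xi g+\epsilon^2\xi^2\delta$, rescale $x,y,z$ by $\tau$ according to their weights, replace $\epsilon$ by $\tau^e\epsilon$, and divide by $\tau^{2w}$. The limit as $\tau\to0$ is $f+\epsilon p$. Semicontinuity of the Milnor number, in $\tau$ and in $\epsilon$, shows that $f+\epsilon p$ has the type of $f$ for all small $\epsilon$.

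After a graded coordinate change $f=x^2+f_1$, where $f_1$ is $y^2z+z^{n-1}$, $y^3+z^4$ or $y^3+yz^3$. Since $\wt p<2w$ we have $p=p_0(y,z)+2xp_1(y,z)$. So the plane curve $f_1+\epsilon p_0-\epsilon^2p_1^2$ has constant type. In particular $p_0$ and $p_1^2$ lie in $\frakm^3$, and their monomials have weight less than $2w$.

In type $E$ the cubic part is a cube for all $\epsilon$, which forces $p_0,p_1^2\in\frakm^4$. The only monomial left is $z^4$ in $E_7$, and it would change the type to $E_6$. In type $D$ we have $p_0=2c_1yz^a+c_2z^b$ and $p_1=c_3z^c$. Completing the square in $y$ gives
\[ y^2z+z^{n-1}+\epsilon c_2z^b-\epsilon^2(c_1^2z^{2a-1}+c_3^2z^{2c}). \]
The exponents $b,2a-1,2c$ are less than $n-1$, so all the $c_i$ vanish. In either case $p=0$, a contradiction.

(2) The surface $t=\epsilon\xi$ is a small perturbation of $f=0$ by terms of weight at least $2w$.

(3) The curve is planar, so some $\xi\in\sI\sO_S$ has linear part $\xi_1\ne0$. Then $g\in\frakm$, as otherwise $t=\epsilon\xi$ is smooth. Let $g_1\in\langle y,z\rangle$ be the linear part of $g$. The form $x^2+\epsilon\xi_1g_1+\epsilon^2\delta_0\xi_1^2$ has rank $1$ for all small $\epsilon$, so $x$ divides $\xi_1g_1$. If $g_1\neq0$ then $\xi_1$ is a multiple of $x$, and the form has rank $2$. Hence $g_1=0$.
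\end{proof}

\section{Tests for Terminality}

In this section $X$ is Gorenstein.

\subsection{Finding obstructions}

\begin{lem}\label{slice}
Let $h\in\sO_X$, and suppose that either
\begin{enumerate}
\item $h\in\sI^{[N]}$ and $\dv h=N\Gamma$, or
\item $N=2$, $\Gamma=\Gamma_1+\Gamma_2$ is reduced, $\dv h=\Gamma_1+2\Gamma_2$ and $h\in\sI_{\Gamma_2}^{[2]}$.
\end{enumerate}
Then every crepant $v$ with $v(h)\ge Nv(t)$ obstructs $\Gamma$.
\end{lem}

\begin{proof}
On $X^\circ$ the ideal $\sI^N$ lies in the integral closure of $J=(t^N,h)$. In case (1) this is because $t^N$ and $h$ generate $\sO(-NE)$ over $X^\circ$. In case (2) the same holds along $\Gamma_2$, while $\sI=(t,h)$ along $\Gamma_1$. As $J$ has two generators, its normalised blowup $\widehat X$ has no divisor over $P$. So $\sI^{[Nm]}\sO_{\widehat X}\subset J^m\sO_{\widehat X}$ for all $m$, and $v(E)\ge v(J)/N=v(t)$.
\end{proof}

\begin{lem}\label{rho}
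Let $X$ be singular, in the form \eqref{normal}, and let $\Gamma=\Gamma_1+\Gamma_2$ be reduced, with $\Gamma_1=0$ allowed. Suppose that $q\in(x,y,z)^2\subset\CC\{x,y,z\}$ has $\dv q=\Gamma_1+2\Gamma_2$, so that $dq=\rho\,df$ along $\Gamma_2$ for a meromorphic function $\rho$ on $\Gamma_2$. If $\rho g$ is the restriction of some $c\in\frakm$, then $\Gamma$ is not admissible.
\end{lem}

\begin{proof}
On $X$ we have $df=-g\,dt$ along $\Gamma_2$. So $h=q+ct$ vanishes doubly along $\Gamma_2$, and $h\in\frakm^2$. Apply Lemmas \ref{one} and \ref{slice}.
\end{proof}

\subsection{Excluding obstructions}\label{charts}

The functions in $t^{-N}\sI^{[N]}$ are regular on $U=Y\setminus S_Y$. The centre of an obstructing divisor lies in $Z$ and meets $U$. The next lemma applies an argument of Mori \cite[\S1]{mori} to the canonical $3$-fold $Y$.

\begin{lem}\label{const}
If $\Gamma$ is reduced and not Cartier on $S$, then for each $\xi\in\sI$ the function $\xi/t$ is constant on every component of $Z\cap U$.
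\end{lem}

\begin{proof}
Suppose that it is nonconstant on a component $C\subset Z$. We have $R^1\sigma_*\sO_Y=R^1\sigma_*\omega_Y=0$, and the fibres of $\sigma$ have dimension at most $1$. Hence $C\cong\PP^1$, and $\omega_Y|_C$ modulo torsion is $\sO_C(d)$ with $d\ge-1$. As $K_Y\sim E$, the functions $t$ and $\xi$ give two maps $\omega_Y\to\sO_Y$. The induced maps $\sO_C(d)\to\sO_C$ are linearly independent. So $d=-1$, and the pencil spanned by $t$ and $\xi$ has no base point on $C$.

A general member $S_Y'$ close to $S_Y$ meets $C$ in one general point. Its image in $X$ is a deformation of $S$, hence normal, so $S'_Y\cap Z$ is connected and equals that point. Since $S_Y'$ is ample, $Z=C$. The pencil is therefore free on $Y$, and $\Gamma=\dv\xi$ is Cartier, a contradiction.
\end{proof}

Let $\Omega$ generate $\omega_X$. By a \emph{chart} we mean a normal $3$-fold $V$, affine and birational over $X$, whose coordinate functions are regular on $U$ and for which $\Omega/t$ generates $\omega_V$. There is then a morphism $U\to V$, and $a(v,V)=a(v,X,S)$ for each $v$ with a centre on $V$. Consequently:
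\begin{quote}
$(*)$ \ The centre on $V$ of an obstructing divisor lies over $P$, and is either a curve of singularities or a non-cDV point.
\end{quote}
Each chart below is the $t$-chart of a weighted blowup of a curve, with $X$ embedded as a complete intersection. The condition on $\Omega/t$ holds because in each case the sum of the weights exceeds the sum of the orders of the equations by one more than the weight of $t$.

\section{Divisorial Extractions from Singular Curves: Cartier-free Types}

\begin{thm}\label{free}
Let $X$ be Gorenstein and let $\Gamma$ be a reduced singular curve of Cartier-free type. Suppose that $S$ is general for $\Gamma$ and has type $D$ or $E$. Then $\Gamma$ is admissible if and only if, up to symmetry, it appears in Table \ref{maintab}.
\end{thm}

We go through the list \eqref{list}. In each case Lemma \ref{general} restricts $g$, and in particular shows that $X$ is singular. By Theorem \ref{inv} and the first statement of Lemma \ref{general}, we may calculate with any divisor of the given type.

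\subsection{Types $C_{2j+1}$, $C_{n-1}+C_n$ and $2C_{n-1}$ in $D_n$}\label{planar}

Define $\Gamma$ by $\dv l=L+\Gamma$, where $l$ is as follows. For $n=2k$ take $l=x-z^{j+1}$, or $l=x$ for $C_{n-1}+C_n$. For $n=2k+1$ take $l=x+z^k+z^{j+1}$, with $j=k$ for $2C_{n-1}$. Then
\[ p=(l^2-f)/z \]
lies in $\frakm^2$, with $\dv p=2\Gamma$ and $dp=-df/z$ along $\Gamma$. The curve $\Gamma$ is a reduced plane curve with coordinates $y,z$, on which $y^2\in z\frakm$. So $\frakm^2=z\frakm$ in $\sO_\Gamma$. By Lemma \ref{rho}, \emph{$\Gamma$ is not admissible whenever $g\in\frakm^2$}. This is the case if $S$ is general, by Lemma \ref{general}(3).

\subsection{Type $C_{2j+1}+C_n$ in $D_{2k}$}

For $j=0$ take $\Gamma=L+\Lambda$. Since $x\in\sI$, Lemma \ref{general} gives $g=\beta z^k$. Apply Lemma \ref{rho} with $\Gamma_2=\Gamma$, $q=yz$, $\rho=-1/(y+z^{k-1})$ and $c=-\beta z$.

For $j\ge1$ take $\Gamma=\Gamma'+\Lambda$, with $\Gamma'$, $l$ and $p$ as in \S\ref{planar}. The function $y(y+z^{k-1})-xz^j$ lies in $\sI$ and has weight $w+2j$, so $g=\alpha y+\beta z^{k-j}$. Put $q=yp$, so that $\dv q=2\Gamma$. Then $\rho=-y/z$ on $\Gamma'$ and $\rho=-z^{2j+1-k}$ on $\Lambda$. Lemma \ref{rho} applies with
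\[ c=\alpha(yz^{k-2}-xz^{j-1})+\beta(l-yz^{k-j-1}). \]
So none of these types is admissible.

\subsection{Type $C_{2j+1}+C_n$ in $D_{2k+1}$}\label{Dodd}

Take $\Gamma=\Gamma'+\Lambda$. For $j\ge1$ let $\Gamma'$ and $l$ be as in \S\ref{planar}, and put
\[ q=(xl-f)/z=y^2+xz^j. \]
For $j=0$ let $\Gamma'=L$ and $q=x$. In both cases $\dv q=\Gamma'+2\Lambda$ and $\wt q=2k+2j$. Hence $g=\alpha y+\beta z^{k-j}$, with $\alpha=0$ if $j=0$. Along $\Lambda$ we have $z^k\,dx+g\,dt=0$, so
\[ h=q+\beta t\in\sI_\Lambda^{[2]}. \]
If $j\ge1$ and $\beta_0=0$, then $h\in\frakm^2$. If $j=0$ and $\beta_0^2+\delta_0=0$, then the linear part of $h$ divides the quadratic part $x^2+\delta_0t^2$ of \eqref{normal}. In both cases $\Gamma$ is not admissible, by Lemmas \ref{one} and \ref{slice}. We exclude these cases from now on.

\smallskip
\emph{Claim 1: $\Gamma$ is admissible if and only if $\Gamma'$ is.}

The surface $T=(h=0)\subset X$ is a pinch point. For $j=0$ its equation is $(\beta^2+\delta)t^2=y^2z$. For $j\ge1$, eliminating $t$ gives
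\[ x^2-y^2(z+z^{k-j})-\alpha yq/\beta+\delta q^2/\beta^2=0. \]
This is a quadratic form in $x,y$ with holomorphic coefficients. The coefficient of $x^2$ is a unit and the discriminant vanishes simply at $P$ along the $z$-axis, as required.

So $T\cong(x_1^2=y_1^2z_1)$. Let $H\subset X$ be defined by a lift of $z_1$. On the normalisation of $T$, which is smooth, the conductor plus $\frac12H$ is a pair of transverse lines. By log canonical inversion of adjunction \cite{kwk,fuj2}, the pair $(X,T+\frac12H)$ is log canonical. For crepant $v$ this gives $v(h)<a(v,X)+1$, that is, $v(h)\le v(t)$.

If $v$ does not obstruct $\Gamma'$, choose $\phi\in\sI_{\Gamma'}^{[N]}$ with $v(\phi)<Nv(t)$. Then $\phi h^N\in\sI_\Gamma^{[2N]}$ has value less than $2Nv(t)$, so $v$ does not obstruct $\Gamma$. The converse holds because $\Gamma'\le\Gamma$.

\smallskip
\emph{Claim 2: for $j\ge1$, the curve $\Gamma'$ is admissible if and only if $g\notin\frakm^2$.}

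Necessity was proved in \S\ref{planar}. Suppose that $g\notin\frakm^2$. The ideal of $\Gamma'$ is $(t,l,q)$. Putting $l=tl'$ and $q=tq'$ gives the complete intersection
\[ V\colon\quad xl'-zq'+g+t\delta=0,\qquad y^2+xz^j=tq',\qquad\text{where } x=tl'-z^k-z^{j+1}. \]
Its fibre over $P$ is the plane $y=z=t=0$. It is smooth at a general point of this plane, so it is normal and is a chart.

At a point of the plane with $q'\ne0$, the second equation gives $t\in(y,z)^2$, and the first becomes $g-zq'$ modulo $(y,z)^2$. At a point with $q'=0$, the first equation expresses $y$ as an element of $(z,t)$, or $z$ as an element of $(y,t)$. Then $q'$ enters the quadratic part of the second equation only through $tq'$. Either way, $V$ is smooth or is a hypersurface whose quadratic part has rank at least $2$. So $V$ is cDV at every point of the plane. By Lemma \ref{const}, the centre on $V$ of an obstructing divisor would be a point. This contradicts $(*)$.

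\smallskip
\emph{Claim 3: for $j=0$, the line $L$ is admissible if and only if $\delta\notin(z)+\frakm^2$.}

The equation of $X$ is $x^2+\delta t^2=z(y^2-z^{k-1}h)$, so $z\in\sI_L^{[2]}$. Putting $x=tx'$ and $z=t^2z'$ gives the chart
\[ x'^2+\delta=z'(y^2-z^{k-1}h). \]
If $\delta\notin(z)+\frakm^2$, this is smooth along the fibre $y=t=0$, and $(*)$ applies. Otherwise it is singular along the $z'$-axis. Some divisor $v$ over that axis then has discrepancy at most $0$. It is crepant and has $v(z)\ge2v(t)$, so it obstructs $L$ by Lemma \ref{slice}.

\smallskip
The three claims give rows (a) and (b).

\subsection{Type $3C_n$ in $D_{2k+1}$}

Take the nonreduced divisor $\Gamma=3\Lambda$. The function $q=y^2-xz^{k-1}$ has divisor $4\Lambda$ and weight $2w-2$, so $g=\alpha y+\beta z$. We can write $X$ as
\[ zh=x^2+\alpha ty+\delta t^2,\qquad h=y^2-xz^{k-1}-\beta t. \]
Along the exceptional prime divisor of $Y$, the functions $y$ and $t$ have orders $1$ and $3$. The equations show that $x$ has order $2$ and $h$ has order at least $4$. So $h^3\in\sI^{[4]}$ and $\dv h^3=4\Gamma$.

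If $\beta_0=0$ then $h\in\frakm^2$, and Lemmas \ref{one} and \ref{slice} give an obstruction. Suppose that $\beta_0\ne0$ and that the constant $\alpha$ is zero. Then $x,y,z,h$ are coordinates on $\CC^4$. Blow up with weights $(2,1,1,3)$. The exceptional divisor $v$ has the irreducible equation $zh=x^2+\delta_0y^4/\beta_0^2$, and $a(v,X)=2=v(t)$. Since $v(h^3)=9\ge4v(t)$, it obstructs $\Gamma$.

Suppose that $\alpha_0\beta_0\ne0$. Putting $(y,x,t,h)=(ey',e^2x',e^3,e^4h')$ gives a chart, which is the quotient by $\mu_3$ of
\[ zh'=x'^2+\alpha y'+\delta e^2,\qquad e^2h'=y'^2-x'z^{k-1}-\beta e. \]
The fibre over $P$ is the $h'$-axis, and along it we can eliminate $y'$ and $e$. The group acts on $x',h',z$ as $\frac13(1,-1,0)$. So the chart has just one singular point over $P$, which is cDV. By $(*)$, $\Gamma$ is admissible. This gives row (c).

\subsection{The $E_7$ types, and types $C_2+C_5$ and $2C_2$ in $E_6$}

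None of these is admissible. In each case we check the hypotheses of Lemma \ref{rho}.

\emph{Type $C_7$ in $E_7$.} Take the cusp $\Gamma=(x=y^2-z^3=0)$ and $q=y^2-z^3$. Then $\dv q=2\Gamma$ and $\rho=-1/y$. Since $x\in\sI$ we have $\wt g\ge9$, so $g$ has order at least $5$ on the normalisation of $\Gamma$. Hence $\rho g$ has order at least $2$ and lies in $\frakm\sO_\Gamma$.

\emph{Type $C_4$ in $E_7$.} Put $\xi=y^2-xz$ and $\dv\xi=\Lambda+\Gamma$. Then $\wt g\ge6$. On $\Gamma$ the coordinates have orders $7,5,3$, so $g$ has order at least $5$, and every function of order at least $5$ lies in $\frakm\sO_\Gamma$. The polynomial $q=(\xi^2-z^2f)/y\in\frakm^2$ has $\dv q=2\Gamma$, and $\rho=-z^2/y$ has order $1$.

\emph{Type $C_2+C_5$ in $E_6$.} For $a\ne0$ put $q_a=y^2+axz$. Then $\dv q_a=\Gamma^a+2\Lambda$, where $\Gamma^a$ is a cusp of type $C_2$ on which the coordinates have orders $4,3,2$. Take $\Gamma=\Gamma^1+\Lambda$ and $q=q_1$. Then $\wt g\ge4$, so $g|_\Lambda\in(z^2)$, while $\rho=1/z$ on $\Lambda$.

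\emph{Type $2C_2$ in $E_6$.} Take $\Gamma=\Gamma^{-2}+\Gamma^1$. The element $q_1q_{-2}/x\in\sI\sO_S$ has weight $10$, so $g\in\frakm$. Put $q=(x+z^2)^2-3y^2z^2-2xz^3$. Then
\[ x^2q=q_1^2q_{-2}+f\cdot(f+2y^3). \]
As $\dv x=3\Lambda$, we get $\dv q=\Gamma^{-2}+2\Gamma^1$. On $\Gamma^1$ the function $\rho=2y^3/x^2$ has order $1$, so $\rho g$ has order at least $3$.

\subsection{Types $2C_5$ and $C_4$ in $E_6$}

We take $\Gamma=\dv x-\Lambda=2\Lambda$ and $\Gamma=\dv(x-yz)-\Lambda$ respectively. In both cases $\wt g\ge6$, so $g=\alpha yz+\beta z^2$ with $\beta$ constant. Put $u=x+\beta t$ in the first case and $u=x-yz+\beta t$ in the second, and let
\[ Q=(u-\beta t)^2+\delta t^2. \]
If $\beta^2+\delta_0=0$, Lemma \ref{one} gives a crepant $v_0$ with $v_0(t)=1$ and $v_0(u)\ge2$.

\emph{Type $2C_5$.} The equation of $X$ is $Q+uz^2-y^3+\alpha tyz=0$. Along the exceptional prime divisor of $Y$, the orders of $y$ and $t$ are $1$ and $2$, so that of $u$ is at least $3$. Thus $u^2\in\sI^{[3]}$ and $\dv u^2=3\Gamma$. If $\beta^2+\delta_0=0$ then $v_0$ obstructs $\Gamma$, by Lemma \ref{slice}.

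Otherwise put $(y,t,u)=(ey',e^2,e^3u')$. This gives a chart, the quotient by $\mu_2$ of
\[ e\big((eu'-\beta)^2+\delta\big)+u'z^2-y'^3+\alpha y'z=0. \]
The fibre over $P$ is the $u'$-axis, along which we can eliminate $e$. The group acts on $y',u',z$ as $\frac12(1,1,0)$, so $\Gamma$ is admissible by $(*)$.

\emph{Type $C_4$.} Put
\[ \eta=y^2-z^2(y+z),\qquad \xi=\eta-z(2u-2\beta t+\alpha t),\qquad \zeta=uy-(y+z)\xi. \]
Then $\sI=(t,u,\xi)$, and the equation of $X$ is $Q+uz^2=y\xi$. It follows that $y\zeta=u\eta-(y+z)Q$, so $\zeta\in\sI^{[2]}$; this is the analogue of the first unprojection variable in \cite{d1}. The functions $u'=u/t$, $\xi'=\xi/t$, $\zeta'=\zeta/t^2$ and $Q'=(u'-\beta)^2+\delta$ are regular on $U$.

The cusp $\Gamma$ has parameter $s=y/z$, with $y+z=s^2$ and $z=s^2/(1+s)$. On the part of $E\cap U$ over $\Gamma\setminus P$, our two equations become
\begin{equation}\label{onE}
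\xi'=\frac{su'}{1+s},\qquad u'^2-(y+z)\zeta'=s(1+s)Q'-su'(2u'-2\beta+\alpha).
\end{equation}
The closure of this part contains $Z\cap U$. Letting $s\to0$, we find that $u'=\xi'=0$ on $Z\cap U$. So any obstructing divisor is centred at the origin of the chart
\[ tQ'+u'z^2=y\xi',\qquad \eta=t\big(\xi'+z(2u'-2\beta+\alpha)\big). \]
Suppose that $\beta^2+\delta_0\ne0$. Then the first equation eliminates $t$ near the origin. With weights $(6,4,3)$ on $y,z,\xi'$, the section $u'=0$ has initial form
\[ y^2-z^3-y\xi'^2/(\beta^2+\delta_0), \]
so it is an $E_6$ singularity. The origin is cDV, and $\Gamma$ is admissible.

Suppose that $\beta^2+\delta_0=0$. The right side of the second equation in \eqref{onE} is then $a_0+a_1u'+a_2u'^2$, with $a_0\in s^2\CC\{s\}=\frakm\sO_\Gamma$ and $a_1,a_2\in s\CC\{s\}$. By the first equation, it is the restriction of $R/t^2$ for some $R\in\xi\cdot(t,u)+\frakm\cdot(t,u)^2$. Therefore
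\[ h=u^2-(y+z)\zeta-R\in\sI^{[3]}. \]
Now $h|_S$ has initial form $x^2$, of weight $12$. The generator $u^3/x$ of $\sO_S(-3\Gamma)$ also has weight $12$, so $\dv h=3\Gamma$. Since $h\in(u^2)+\frakm^3$, the divisor $v_0$ obstructs $\Gamma$ by Lemma \ref{slice}.

This gives row (d) and completes the proof of Theorem \ref{free}.\qed

\section{Proof of the Main Theorem}

\subsection{Singular Gorenstein points}\label{sing}

For such $X$, the criterion in Theorem \ref{main} follows from Proposition \ref{cartier}(1) and Theorem \ref{free}.

We check that $S$ is general in every row of Table \ref{maintab}. In each row we used a function $q$ with $\dv q=\Gamma+\Lambda$, $\wt q\ge w$ and $\wt q+\wt g\ge2w$; in row (d) it is $x$ or $x-yz$. The module $\sO_S(\Lambda)$ is generated by $1$ and $(x+z^k)/y$, where $k=2$ for $E_6$. So $q$ has least weight in $\sI\sO_S$, and Lemma \ref{general}(2) applies. A general constant $\delta$ makes the singularity of $X$ isolated and satisfies the conditions on $\delta$. Hence every row occurs.

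\subsection{Smooth points}

Let $X=\CC^3$. If $S$ has type $E_8$, then $\Gamma=\dv l$ with $l\in\frakm^2$ by generality, so $\Gamma$ is not admissible. For the other types write $X$ as $f+t=0$. By Lemma \ref{general}, $S$ is general if and only if every element of $\sI\sO_S$ has weight at least $2w$. This condition depends only on the type of $\Gamma$.

Suppose that $S$ is general and $\Gamma$ is admissible. Table \ref{maintab} contains no smooth $X$, so the type of $\Gamma$ is not Cartier-free. By Theorem \ref{inv} we may assume that $\Gamma=\dv l+\Gamma_2$ is reduced, with $l\in\frakm$. Proposition \ref{cartier} gives $l\notin\frakm^2$, so $\wt l\le w$. Every function on $S$ vanishing on $\Gamma_2$ therefore has weight at least $w$, and its linear part is a multiple of $x$. So $\Gamma_2$ is nonempty and singular.

In $X'=(f+tl=0)$ the sections $t=\epsilon\xi$ through $\Gamma_2$ perturb $f$ by terms of weight at least $2w$, so $S$ is general for $\Gamma_2\subset X'$. By Proposition \ref{cartier}(2) and \S\ref{sing}, the pair $\Gamma_2\subset X'$ appears in Table \ref{maintab}. It remains to find the type of $\dv l$, using that $l\equiv g$ modulo the Jacobian ideal of $f$.

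\emph{Rows (a) and (c).} Here $g=\alpha y+\beta z^m$ with $\beta_0\ne0$, where $m=k-j$ in row (a) and $m=1$ in row (c). Elements of the Jacobian ideal have $\ord_i\ge i+1$ for $i\le n-2$, and $\ord_i\ge k>m$ for $i=n-1,n$. So $\ord_{n-1}l=\ord_nl=m$.

If $\alpha\ne0$ then $\ord_il=\min(i,2m)$ for $i\le n-2$, and $\dv l$ has type $C_{2m}$. We obtain the types
\[ C_{2m}+C_{n-2m}+C_n\quad(1\le m<k)\qquad\text{and}\qquad C_2+3C_n. \]
The pairs $\{2m,n-2m\}$ are exactly the pairs $\{a,n-a\}$ with $2\le a\le k$. If $\alpha=0$, we are in row (a) with $m=1$. Then $\ord_il=2$ for $i\le n-2$, and $\dv l$ has type $2C_1$. We obtain $2C_1+C_{n-2}+C_n$.

\emph{Rows (b) and (d).} Both $g$ and the Jacobian ideal have weight at least $w$. So $l$ has initial form $ax+bz^k$, and $a\ne0$ because $l\notin\frakm^2$. Completing the square in $f+tl$ gives $\beta_0=b-a/2$ and $\delta_0=-a^2/4$. The conditions of the table become $b(b-a)\ne0$. Then $\dv l$ has type $C_1+C_{n-2}$ in $D_n$ and type $C_3$ in $E_6$. We obtain $2C_1+C_{n-2}+C_n$ again, together with $C_3+C_4$ and $C_3+2C_5$.

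Conversely, take $l=y+z^m$ for rows (a) and (c), and $l=x+2z^k$ for rows (b) and (d). Choose $\Gamma_2$ of the type given in the row, with $\dv l+\Gamma_2$ reduced. This curve is admissible by Proposition \ref{cartier}(2). Moreover $S$ is general for it, because $\wt l+\wt q=2w$ for $q$ as in \S\ref{sing}. By Theorem \ref{inv}, every curve of a type listed in Theorem \ref{main}(1) or (2) is admissible.

\subsection{Points of higher index}

Let $X$ have index $r>1$, and suppose that the singular curve $\Gamma$ is admissible. Let $X^\sharp\to X$ be the index one cover.

First we repeat Kawamata's argument \cite{kaw} to see that $X^\sharp$ is singular. If $X=\frac1r(1,a,r-a)$, the blowup with these weights has discrepancy $1/r$, so it is crepant with $v(S)=1/r$. An element of $\sI^{[N]}$ has multiplicity at least $N$ on $X^\sharp=\CC^3$, so its value is at least $N/r$. Thus $v$ would obstruct $\Gamma$.

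The preimage $S^\sharp$ of $S$ is Du Val. It is the cyclic cover defined by $\kappa=K_X|_S\in\Cl S$, which therefore has order $r$. The preimage $\Gamma^\sharp$ of a reduced admissible curve is admissible, because its extraction is a cover of $Y$ which is \'etale in codimension $1$. By Proposition \ref{cartier}(1), the type of $\Gamma^\sharp$ is Cartier-free.

Apply this to a union of transverse branches with the same type as $\Gamma$. No nonempty subset of the branches has class in $\langle\kappa\rangle$. The group $\Cl S/\langle\kappa\rangle$ is trivial unless $S$ has type $D_n$ and $r=2$, when it has order $2$. So the type of $\Gamma$ is a single $C_i$, with class outside $\langle\kappa\rangle$. As $\Gamma$ is singular, $i=2j+1$ with $3\le i\le n-2$, and $\kappa\ne[C_1]$. Hence $n=2k$, and by symmetry we may take $\kappa=[\Lambda]$.

The cover is now $y=y_1^2$, $x=x_1y_1$, and $S^\sharp$ is the $D_{k+1}$ singularity $x_1^2=z(y_1^2+z^{k-1})$. Take $\Gamma$ as in \S\ref{planar}. Then $2\Gamma^\sharp$ is the divisor of
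\[ p=y_1^4+y_1^2z^{k-1}-2x_1y_1z^j+z^{2j+1},\qquad 1\le j\le k-2. \]
On $S^\sharp$ we have $\ord_ip=\min(4i,4j+2)$ for $i\le k-1$, and $\ord_ip=2j+1$ for $i=k,k+1$. So $\Gamma^\sharp$ has type $C_j+C_{j+1}$. The summand with even index is Cartier, a contradiction. This completes the proof of Theorem \ref{main}.\qed

\subsection{The index is unbounded}

\begin{prop}\label{index}
Let $X$ be smooth, let $S$ have type $D_{2k+1}$ with $k$ even, and let $\Gamma$ be a reduced curve of type $C_k+C_{k+1}+C_{2k+1}$. Then the terminal $3$-fold $Y$ has a point of index at least $(k+1)/2$, and $\bigoplus\sI^{[N]}$ needs a generator of degree at least $(k+1)/2$.
\end{prop}

\begin{proof}
Let $v$ be the multiplicity at $P$, which is crepant. We show that $v(E)\ge2k/(k+1)$. By Theorem \ref{inv} we may assume that, away from $z=0$, the curve $\Gamma$ contains the complete intersection
\[ f=(y+z^{k/2})(x+z^k+z^{k/2+1})=0. \]
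Let $0\neq\phi\in\sI^{[N]}$. Substitute $(x,y,z)=(\tau^{k+1}x_1,\tau^ky_1,\tau^2)$, and divide $\phi$ and the two equations by the highest possible powers of $\tau$. At $\tau=0$ the equations become the regular sequence $x_1^2-y_1^2$, $x_1(y_1+1)$. The quotient by the $N$th power of their ideal is therefore flat over $\tau$. So the limit of $\phi$ is a nonzero polynomial in $\big(x_1^2-y_1^2,\,x_1(y_1+1)\big)^N$.

The leading forms of these two conics are coprime, so this polynomial has degree at least $2N$. Hence every monomial of $\phi$ has order at least $2Nk$ in $\tau$, and $v(\phi)\ge2Nk/(k+1)$.

It follows that $0<a(v,Y)=2-v(E)\le2/(k+1)$, which gives the bound on the index. Since $v(E)<2$, some generator $\phi$ of degree $N$ has $v(\phi)\le2N-1$. This forces $N\ge(k+1)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agv} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, I}, Birkh\"auser, 1985.

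\bibitem{bchm} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, Existence of minimal models for varieties of log general type, \emph{J. Amer. Math. Soc.} 23 (2010), 405--468.

\bibitem{ccc} H.-K. Chen, J.-J. Chen and J.~A. Chen, On the divisorial contractions to curves of threefolds, arXiv:2411.16146.

\bibitem{cut} S.~D. Cutkosky, Elementary contractions of Gorenstein threefolds, \emph{Math. Ann.} 280 (1988), 521--525.

\bibitem{dfh} T.~de Fernex and C.~Hacon, Deformations of canonical pairs and Fano varieties, \emph{J. Reine Angew. Math.} 651 (2011), 97--126.

\bibitem{d1} T.~Ducat, Divisorial extractions from singular curves in smooth $3$-folds, I, arXiv:1403.7614.

\bibitem{d2} T.~Ducat, Divisorial extractions from singular curves in a smooth $3$-fold, II: low codimension, arXiv:1609.02303.

\bibitem{fuj} O.~Fujino, Minimal model program for projective morphisms between complex analytic spaces, arXiv:2201.11315.

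\bibitem{fuj2} O.~Fujino, Log canonical inversion of adjunction, arXiv:2308.03498.

\bibitem{hmx} C.~Hacon, J.~McKernan and C.~Xu, On the birational automorphisms of varieties of general type, \emph{Ann. of Math.} 177 (2013), 1077--1111.

\bibitem{kwk} M.~Kawakita, Inversion of adjunction on log canonicity, \emph{Invent. Math.} 167 (2007), 129--133.

\bibitem{kaw} Y.~Kawamata, Divisorial contractions to $3$-dimensional terminal quotient singularities, in \emph{Higher-dimensional complex varieties (Trento, 1994)}, de Gruyter, 1996, 241--246.

\bibitem{km92} J.~Koll\'ar and S.~Mori, Classification of three-dimensional flips, \emph{J. Amer. Math. Soc.} 5 (1992), 533--703.

\bibitem{km98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{lip} J.~Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, \emph{Publ. Math. IH\'ES} 36 (1969), 195--279.

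\bibitem{mar} D.~Markushevich, Minimal discrepancy for a terminal cDV singularity is $1$, \emph{J. Math. Sci. Univ. Tokyo} 3 (1996), 445--456.

\bibitem{mori} S.~Mori, Flip theorem and the existence of minimal models for $3$-folds, \emph{J. Amer. Math. Soc.} 1 (1988), 117--253.

\bibitem{mp} S.~Mori and Yu.~Prokhorov, Toward the classification of threefold extremal contractions with one-dimensional fibers, arXiv:2410.03165.

\bibitem{ypg} M.~Reid, Young person's guide to canonical singularities, \emph{Proc. Sympos. Pure Math.} 46 (1987), 345--414.

\bibitem{tz} N.~Tziolas, Terminal $3$-fold divisorial contractions of a surface to a curve, I, \emph{Compositio Math.} 139 (2003), 239--261.

\end{thebibliography}

\end{document}
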